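\documentclass[preprint,aps,amsfonts,amsmath]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The general binary of dyonic black holes in physical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the problem of two rotating black holes with arbitrary
electric and magnetic charges, held apart by a strut, reduces to three
complex quadratic equations. These give the horizon half-lengths $\s_k$,
the axis data, the thermodynamic quantities and the force of the full
nine-parameter binary in terms of its physical parameters and one real
root of a septic. The Kerr-Newman limit of $\s_k$ at large separation
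follows, together with its first correction.
\end{abstract}

\maketitle

In \cite{MRS}, Manko, Rabad\'an and Sanabria-G\'omez described two equal
counter-rotating Kerr-Newman (KN) black holes with opposite charges, kept
at a coordinate distance $R$ by a strut. Let $M_1$, $J_1$ and
$\Q_1=Q_1+iP_1$ be the mass, angular momentum and complex (electric and
magnetic) charge of the upper hole. Each horizon is then a rod whose
half-length $\s$ is given by
\be
\s^2=M_1^2-\frac{R-2M_1}{R+2M_1}\left(|\Q_1|^2+
\frac{J_1^2[(R+2M_1)^2+4|\Q_1|^2]}{[M_1(R+2M_1)+|\Q_1|^2]^2}\right).
\label{dihole}
\ee
Cabrera-Munguia {\it et al.} \cite{CLL} arrived at the same expression
with $J_1-Q_1P_1$ in place of $J_1$. The Comment \cite{MS} rejected their
version because it does not tend to the KN value as $R\to\infty$, and the
horizon integrals for dyons were later reexamined in \cite{MG,CG}.

Formulas of this type are now known for unequal Reissner-Nordstr\"om holes
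\cite{AB} and unequal Kerr holes \cite{CM18,MR19}. The most general one we
know of is that of Cabrera-Munguia \cite{CM21}. It has seven parameters
and no magnetic charges. A duality rotation makes it dyonic \cite{CM20},
but only with $P_1Q_2=Q_1P_2$. Beyond this restriction, physical
parametrizations appear to exist only for reflection-symmetric pairs
\cite{MR20}. The general two-soliton solution \cite{AB19} is written with
constants that are not the physical ones, and Weinstein's existence
theorem \cite{W96} is not explicit. What, then, replaces (\ref{dihole})
when the two holes are arbitrary? In the present paper we answer this
question for all nine parameters $M_k$, $J_k$, $Q_k$, $P_k$, $R$. No ansatz
is made, so the answer applies to every regular binary with rotating,
non-degenerate horizons.

We first specify the setting. The line element is
\[
ds^2=f^{-1}[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2]
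-f(dt-\omega\,d\varphi)^2,
\]
and the Ernst potentials satisfy $f=\re\E+|\Phi|^2$, with $\E\to1$ and
$\Phi\to0$ at infinity. Signs are such that a single KN hole with $J=Ma$
has $\E=1-2M/(z+M-ia)$ and $\Phi=\Q/(z+M-ia)$ on the upper axis. By a
{\it binary} we mean an asymptotically flat electrovac solution with two
horizons $\rho=0$, $|z-z_k|\le\s_k$ ($k=1,2$), where $\s_k>0$,
$R=z_1-z_2>\s_1+\s_2$, and the angular velocities $\Omega_k$ are nonzero.
We require $\omega=0$ on all three parts of the axis and
$g_{\varphi\varphi}>0$ off the axis. The only singularity allowed is the
conical one between the holes.

Let superscripts $\pm$ denote values at the poles $z=z_k\pm\s_k$.
Tomimatsu's integrals \cite{Tom} for the masses $M_k=\re\M_k$ and the
charges $\Q_k=Q_k+iP_k$ read
\be
\E_k^+-\E_k^-=-4i\Omega_k\M_k,\qquad
\Phi_k^+-\Phi_k^-=2i\Omega_k\Q_k. \label{tom}
\ee
With $\Phi_k=(\Phi_k^++\Phi_k^-)/2$, the angular momenta $J_k$ are defined
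by the Smarr relation
\be
\M_k=\s_k+2\Omega_kJ_k+\bar\Phi_k\Q_k, \label{smarr}
\ee
whose imaginary part holds because $f=0$ at both poles. To see what $J_k$
measures, write $\Phi=\Phi_k+2i\Omega_ks$ on the horizon, so that $s$ runs
from $-\Q_k/2$ to $\Q_k/2$. Then $d\re s$ is the element of electric flux,
and $A_\varphi=-2\im s$ is the magnetic potential in the gauge in which it
has opposite values at the two poles. The gravitational Komar angular
momentum $J_k^G$ obeys
\[
\s_k+2\Omega_kJ_k^G=-\frac{1}{4\Omega_k}\im\int(d\E+2\bar\Phi\,d\Phi)
\]
(see Sec.~3 of \cite{CG}, where the potentials are $\bar\E$ and
$-\bar\Phi$). Comparison with (\ref{smarr}) gives
\be
J_k=J_k^G+\im\int\bar s\,ds=J_k^G+\int A_\varphi\,d\re s. \label{carter}
\ee
Thus $J_k$ is the usual horizon angular momentum, electromagnetic part
included, in that gauge. Both $M_k$ and $J_k$ are duality invariant.

Our result is the following. {\it The total mass, charge and angular
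momentum of any binary are}
\be
M=M_1+M_2,\qquad \Q=\Q_1+\Q_2,\qquad J=J_1+J_2+P_1Q_2-Q_1P_2.
\label{totals}
\ee
{\it Put $\chi_k=|\Q_k|^2-2iJ_k$ and $\chi=|\Q|^2-2iJ$. There are a real
constant $a$ and complex constants $\mu_1,\mu_2$ such that, with
$Z=R+M-ia$ and $\Theta=R-\mu_1-\bar\mu_2\ne0$,}
\be
Z(\mu_1^2-\s_1^2)=\chi_1\Theta,\qquad
Z(\mu_2^2-\s_2^2)=\chi_2\bar\Theta,\qquad
Z(Z-R-\mu_1-\mu_2)=\chi. \label{three}
\ee
{\it On the upper axis $\E=(A-B)/(A+B)$ and $\Phi=C/(A+B)$, where}
\begin{align}
A+B&=\Delta_1+Z(z-\zeta_1),\qquad A-B=\Delta_2-\bar Z(z-\zeta_2),
\label{AB}\\
C&=\Q_1(z-\zeta_2)+\Q_2(z-\zeta_1), \label{C}
\end{align}
{\it with $\Delta_k=(z-z_k)^2-\s_k^2$, $\zeta_1=z_1-\mu_1$ and
$\zeta_2=z_2+\bar\mu_2$. Further, define $c$, $\eps_k$ and the real
quantities $m_k$, $q_k$, $j_k$ by}
\be
\begin{gathered}
c=\frac{\Q_1\bar\Q_2}{\bar Z},\qquad \eps_k=\frac{\chi_k}{Z},\qquad
m_k=M_k-\re c,\\
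q_k-2ij_k=\eps_k\left(2R+2m_k-\bar Z+\frac{\bar\chi}{\bar Z}\right).
\end{gathered} \label{dressed}
\ee
{\it Then $\mu_k=m_k-i\alpha_k-\eps_k$ with $\alpha_k$ real and
$m_k\alpha_k=j_k$, and}
\begin{align}
\s_k^2&=m_k^2-\alpha_k^2-q_k+|\eps_k|^2, \label{sigma}\\
a&=\alpha_1+\alpha_2+2\im c. \label{law}
\end{align}

The quantities (\ref{dressed}) depend only on the nine physical parameters
and on $a$, which is the auxiliary constant used in \cite{CM18,MR19,CM21}.
For $m_1m_2\ne0$ we have $\alpha_k=j_k/m_k$, and (\ref{law}), multiplied
by $m_1m_2|Z|^6$, is a real septic in $a$ with leading coefficient
$M_1M_2$. Since it is linear in $J_1$ and $J_2$, one may also use $a$ in
place of one angular momentum, and $\s_1^2,\s_2^2$ are then rational
functions of the parameters. The metric off the axis follows from
(\ref{AB}) and (\ref{C}) by the determinant formulas of \cite{RMM}.

The derivation starts from one known fact. Give $\mathbb C^3$ the form
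$\ip UV=\bar U_0V_0-\bar U_1V_1+\bar U_2V_2$, let $\dagger$ denote the
adjoint for this form, so that $U^\dagger V=\ip UV$, and set
\[
e=(1,0,0),\quad \nu=(1,-1,0),\quad S=1-2ee^\dagger,\quad
n=\Big(\frac{1+\E}{2},\frac{1-\E}{2},\Phi\Big).
\]
Then $\ip\nu n=1$ and $\ip nn=f$. We treat $z$ as real, so that a bar on a
polynomial conjugates its coefficients. The vectors $n_k^\pm$ are null,
and hence the matrices
\be
L_k=\left(1-\frac{i\,n_k^+n_k^{+\dagger}}{\Omega_k(z-z_k-\s_k)}\right)
\left(1+\frac{i\,n_k^-n_k^{-\dagger}}{\Omega_k(z-z_k+\s_k)}\right)
\label{L}
\ee
satisfy $L_k^\dagger=L_k^{-1}$. Integration of the linear problem of the
Ernst equations along $\rho=0$ and at infinity shows that
\be
1-\frac{2nn^\dagger}{f}=L_1L_2S,\qquad L_2SL_1,\qquad SL_1L_2
\label{axis}
\ee
on the upper, middle and lower parts of the axis, respectively. This is
the content of Sec.~3 of Hennig's paper \cite{Hen} (see also \cite{VC}).
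After complex conjugation and the change of basis
$V\mapsto(-V_0-V_1,V_0-V_1,2V_2)$, his matrices $\mathbf M_j$ and
$\mathbf P$ become $2n_k^\pm n_k^{\pm\dagger}$ and $S$. Equation
(\ref{axis}) is then his branch-point condition, written on each part of
the axis by means of his matching relations. That argument uses neither
$\gamma$ nor $A_\varphi$, so it allows struts and magnetic charges. Our
task is to solve the conditions that (\ref{axis}) imposes.

The physical parameters are contained in the vector $L_k\nu$. By
(\ref{tom}), $n_k^+-n_k^-=2i\Omega_kg_k$ with $g_k=(-\M_k,\M_k,\Q_k)$, and
(\ref{smarr}) can be rewritten as
\be
\ip{n_k^+}{g_k}=\bar\Phi_k^+\Q_k-\M_k=-\s_k-i\Omega_k\chi_k.
\label{smarr2}
\ee
Therefore $\ip{n_k^+}{n_k^-}=2i\Omega_k\s_k-2\Omega_k^2\chi_k$, and
multiplying out (\ref{L}) gives
\be
L_k\nu=\nu+\frac{2l_k}{\Delta_k},\qquad l_k=g_kz+{\rm const},\qquad
\ip\nu{l_k}=-\chi_k. \label{l}
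\ee

Let $T=L_1L_2S$. By (\ref{axis}), $T^2=1$, and $\Delta_1\Delta_2(1-T)/2$
is a self-adjoint polynomial matrix of rank one, with leading term
$z^4ee^\dagger$ and trace $\Delta_1\Delta_2$. It is thus $uu^\dagger$
times a scalar divisor of $\Delta_1\Delta_2$, where $u$ is a vector
polynomial. The divisor is constant, since $T$ does have a pole at each
zero of $\Delta_1\Delta_2$: the other three factors in (\ref{L}) are
invertible there. So
\be
T=1-\frac{2uu^\dagger}{\Delta_1\Delta_2},\qquad u=(A,B,C)=z^2e+O(z),
\qquad \ip uu=\Delta_1\Delta_2. \label{T}
\ee
Put $v=L_1^{-1}u$. Its poles can only be real, while
$2vv^\dagger=\Delta_1\Delta_2(1-L_2SL_1)$ has none, so $v$ is a
polynomial. On the three parts of the axis, $n$ is proportional to $u$,
$v$ and $Su$.

The last equation in (\ref{T}) shows that
$A=z^2-(z_1+z_2+ia)z+{\rm const}$ with $a$ real. If $B'$ and $C'$ are the
coefficients of $z$ in $B$ and $C$, the $1/z$ terms of $L_1L_2\nu=TS\nu$
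give $g_1+g_2=(-\bar B',B',C')$. Hence $B'=\M_1+\M_2$ is real and equals
$M_1+M_2$, while $C'=\Q_1+\Q_2$. These are the total mass and charge.

We need one inequality, which comes from a standard use of the maximum
principle (cf.\ \cite{W90}). Let $X_0$ be the function
$g_{\varphi\varphi}$ of the static vacuum solution with the same rods. In
flat space minus the line $\rho=0$, the field equations make
$\ln g_{\varphi\varphi}$ superharmonic and $\ln X_0$ harmonic. Their
difference is bounded and vanishes at infinity. A line is removable for
bounded superharmonic functions, so $g_{\varphi\varphi}\ge X_0$. On the
upper axis $g_{\varphi\varphi}/\rho^2\to1/f=|A+B|^2/\Delta_1\Delta_2$, and
therefore
\be
|A+B|\ge(z-z_1+\s_1)(z-z_2+\s_2),\qquad z\ge z_1+\s_1. \label{ineq}
\ee
Letting $z\to\infty$ we get $M\ge\s_1+\s_2$, and in particular $|Z|>R$.

The polynomials $A+B-\Delta_1$ and $A-B-\Delta_2$ are linear, with leading
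coefficients $Z$ and $-\bar Z$. We may thus take (\ref{AB}) as the
definition of $\mu_1$ and $\mu_2$; note that $\Theta=\zeta_1-\zeta_2$. The
reflection $(z,\E,\Phi)\to(-z,\bar\E,\bar\Phi)$ maps a binary to a binary
with the holes interchanged. It conjugates $\M_k$ and $\Q_k$, preserves
$\Omega_k$ and $J_k$, and replaces $u$ by $(\bar A,-\bar B,-\bar C)(-z)$.
Consequently it preserves $Z$, exchanges $\mu_1$ with $\mu_2$, and
conjugates $\Theta$. It is therefore enough to study the upper hole.

We come to the main step. Write $x=z-z_1$, and let $\equiv$ denote
congruence modulo $\Delta_1=x^2-\s_1^2$. Consider the polynomial
\[
Y=\ip v\nu=\ip u{L_1\nu}=\bar A+\bar B+2\ip u{l_1}/\Delta_1 .
\]
As $u-\Delta_1e$ and $l_1$ are linear, their product must be a constant
multiple of $\Delta_1$, so that
\be
Y=\bar A+\bar B+2\ip e{l_1}+{\rm const}. \label{Y}
\ee
Because $T^2=1$, the matrix $TL_1=(L_2S)^{-1}$ is regular at the zeros of
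$\Delta_1$. Now
\[
TL_1\nu=\nu+\frac{2(\Delta_2l_1-Yu)}{\Delta_1\Delta_2},
\]
and hence $\Delta_2l_1\equiv Yu$. Since $\Delta_1$ and $\Delta_2$ are
coprime, there is a polynomial $h$ of degree at most one with
\be
Y\equiv h\Delta_2,\qquad l_1\equiv hu. \label{h}
\ee
Pairing the second congruence with $\nu$ gives
$-\chi_1\equiv Zh\,(x+\mu_1)$. This forces
\be
h=h_1(x-\mu_1),\qquad \chi_1=h_1Z(\mu_1^2-\s_1^2), \label{h1}
\ee
for some constant $h_1$. For any linear polynomial $p$ we then have
$hp\equiv h_1p(\zeta_1)x+{\rm const}$. Applied to the last two components
of $l_1\equiv hu$, this rule gives
\be
\M_1=h_1B(\zeta_1),\qquad \Q_1=h_1C(\zeta_1). \label{BC}
\ee
To find $h_1$, insert (\ref{h}) in (\ref{Y}):
\[
h\,(\Delta_2-2A)\equiv\bar A+\bar B+{\rm const}\equiv\bar Zx+{\rm const}.
\]
Adding the two equations (\ref{AB}) shows that
$\Delta_2-2A\equiv\bar Z(z-\zeta_2)-Z(z-\zeta_1)$. The right side equals
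$\bar Z\Theta$ at $z=\zeta_1$, so the same rule yields
\be
h_1\Theta=1. \label{hTheta}
\ee
Thus $\Theta\ne0$, and (\ref{h1}) is the first equation in (\ref{three}).
The second follows by reflection. Formula (\ref{C}) follows from
$C'=\Q$ and $C(\zeta_1)=\Theta\Q_1$.

For the third equation we use $L_1L_2=TS$ in the form
\be
\ip\nu{L_1L_2\nu}=\frac{2(A+B)(\bar A-\bar B)}{\Delta_1\Delta_2}-2.
\label{nunu}
\ee
The $1/z$ coefficient of $L_1$ is anti-self-adjoint, and
$\ip{g_1}{g_2}=\bar\Q_1\Q_2$. By (\ref{l}), the left side of (\ref{nunu})
is therefore $-2(\chi_1+\chi_2+2\bar\Q_1\Q_2)/z^2+O(z^{-3})$. By
(\ref{AB}), the right side is $2Z(R+\mu_1+\mu_2-Z)/z^2+O(z^{-3})$. With
$J$ as in (\ref{totals}) one has $\chi_1+\chi_2+2\bar\Q_1\Q_2=\chi$, which
completes the proof of (\ref{three}). Equation (\ref{nunu}) also gives
$\im\E=-2J/z^2+O(z^{-3})$, so $J$ is the total angular momentum.

It remains to express $\mu_k$ through the masses. Put
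$\lambda_k=\mu_k+\eps_k$. The third equation in (\ref{three}) becomes
\be
Z=R+\lambda_1+\lambda_2+2\bar c, \label{Z}
\ee
and the first two give
\[
\Delta_1(\zeta_1)=\eps_1\Theta,\qquad
\Delta_2(\zeta_1)=(R-\mu_1+\bar\lambda_2)\Theta .
\]
Subtracting the equations (\ref{AB}) at $z=\zeta_1$ and using
$B(\zeta_1)=\Theta\M_1$, we obtain
\be
2\M_1=\lambda_1+\bar Z-R-\bar\lambda_2=2\re\lambda_1+2c. \label{M1}
\ee
Likewise $\M_2=\re\lambda_2+\bar c$. Hence $\lambda_k=m_k-i\alpha_k$ with
$\alpha_k$ real, and the imaginary part of (\ref{Z}) is (\ref{law}). Next
let
\[
\Gamma=R-\bar\mu_1-\bar\mu_2=2R-\bar Z+\bar\chi/\bar Z,
\]
where (\ref{three}) was used. Since $\Theta=\Gamma+\bar\mu_1-\mu_1$ and
$\bar\Theta=\Gamma+\bar\mu_2-\mu_2$, the first two equations in
(\ref{three}) read
\[
\s_k^2=\mu_k^2-\eps_k(\Gamma+\bar\mu_k-\mu_k)
=\lambda_k^2+|\eps_k|^2-\eps_k(\Gamma+2m_k).
\]
The real part is (\ref{sigma}) and the imaginary part is
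$m_k\alpha_k=j_k$. This establishes the result.

The remaining characteristics of the binary are just as short. If
$\chi_k\ne0$, put $\varpi_k=(m_k-\s_k-i\alpha_k)/\chi_k$. Then
\be
\Omega_k=\im\varpi_k,\qquad \Phi_1=\Q_1\re\varpi_1+\frac{\Q_2}{Z},\qquad
\Phi_2=\Q_2\re\varpi_2+\frac{\Q_1}{\bar Z}. \label{Omega}
\ee
Indeed, (\ref{three})--(\ref{C}) give $\Phi_1^+=\Q_1\varpi_1+\Q_2/Z$.
Substituting this and $\M_1=m_1+c$ in (\ref{smarr2}), we find
\[
i\Omega_1\chi_1=\re(\chi_1\varpi_1)-|\Q_1|^2\bar\varpi_1
=i\chi_1\im\varpi_1,
\]
and $\Phi_1=\Phi_1^+-i\Omega_1\Q_1$. The horizon areas $\mathcal A_k$, the
surface gravities $\kappa_k$ and the force $\mathcal F$ are given by
\be
\frac{\mathcal A_k}{4\pi}=\frac{\s_k}{\kappa_k}
=\frac{|Z|^2|\s_k+\mu_k|^2}{(R+\s_k)^2-\s_{3-k}^2}, \label{area}
\ee
\be
1+4\mathcal F=\frac{[R^2-(\s_1+\s_2)^2][R^2-(\s_1-\s_2)^2]}{|Z\Theta|^2}.
\label{force}
\ee
To prove these, recall that $\kappa_k=e^{-\gamma}|\partial_zf|/2$ when a
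pole is approached along the axis. Here $\gamma=0$ on the outer parts and
$e^{-\gamma}=1+4\mathcal F$ on the strut \cite{W90}. Above the upper hole
$f=\Delta_1\Delta_2/|A+B|^2$, with $A+B=Z(\s_1+\mu_1)$ at the pole, and
this gives (\ref{area}). Below it $f=\Delta_1\Delta_2/|Y|^2$, with
$Y=-(\s_1+\mu_1)\Delta_2/\Theta$ at the pole by (\ref{h})--(\ref{hTheta}).
Equating the two values of $\kappa_1$ gives (\ref{force}).

The known cases provide checks. For $P_1=P_2=0$, Eq.~(\ref{law}) is the
septic (24) of \cite{CM21}. In vacuum it is the cubic of
\cite{CM18,MR19},
\[
(R^2-M^2+a^2)(J_1/M_1+J_2/M_2-a)+2(R+M)(J-Ma)=0 .
\]
For $a=J_k=P_k=0$, Eq.~(\ref{sigma}) becomes the static formula
$\s_1^2=M_1^2-Q_1^2+2Q_1(M_2Q_1-M_1Q_2)/(R+M)$ of \cite{AB}. For the
dihole, $M_2=M_1$, $J_2=-J_1$ and $\Q_2=-\Q_1$. Setting $a=0$ we have
\[
Z=R+2M_1,\qquad m_k=M_1+|\Q_1|^2/Z,\qquad
q_k-2ij_k=\chi_k(RZ+2|\Q_1|^2)/Z^2 .
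\]
Thus (\ref{law}) holds and (\ref{sigma}) is (\ref{dihole}). If $A_\varphi$
is instead made to vanish on the upper axis, it increases by $P_1$, and
the last expression in (\ref{carter}) becomes $J_1+Q_1P_1$. Written in
terms of that quantity, (\ref{dihole}) is the formula of \cite{CLL}. The
role of this additive constant was discussed in \cite{MG,CG}.

We can now prove, for an arbitrary binary, the limit that served as a test
in \cite{MS}. Let $R\to\infty$ through binaries with bounded $\s_k$, $J_k$
and $\Q_k$. This includes the case of fixed $M_k$, $J_k$, $\Q_k$, because
$\s_1+\s_2\le M$. From (\ref{three}) and $|Z|>R$,
\[
|\mu_k|^2\le\s_k^2+|\chi_k|\big(1+(|\mu_1|+|\mu_2|)/R\big).
\]
So the $\mu_k$ are bounded, and by (\ref{three}) so is $Z-R$. It follows
that $c$, $\eps_k$ and $M_k-\re\mu_k$ are $O(1/R)$. Dividing (\ref{ineq})
by $R$ at fixed $x$, we see that every limit point of $(\mu_1,\s_1)$ obeys
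$|x+\mu_1|\ge x+\s_1$ for all $x>\s_1$, whence $\re\mu_1\ge\s_1$. By
reflection, $\liminf(M_k-\s_k)\ge0$ for both holes. In particular, $M_k$
is eventually positive and stays away from zero if $\s_k$ does.

Now (\ref{dressed}) gives
\[
m_1=M_1-\frac{Q_1Q_2+P_1P_2}{R}+O(R^{-2}),\qquad
q_1-2ij_1=\chi_1\Big(1-\frac{2M_2}{R}\Big)+O(R^{-2}).
\]
Whenever $M_1$ stays away from zero, (\ref{sigma}) therefore yields
\begin{align}
\s_1^2={}&M_1^2-\frac{J_1^2}{M_1^2}-|\Q_1|^2 \nonumber\\
&+\frac2R\left[M_2\Big(|\Q_1|^2+\frac{2J_1^2}{M_1^2}\Big)
-(Q_1Q_2+P_1P_2)\Big(M_1+\frac{J_1^2}{M_1^3}\Big)\right]+O(R^{-2}),
\label{limit}
\end{align}
and similarly for $\s_2$. Moreover, for fixed $M_k>0$, $J_k$ and $\Q_k$,
the right side of (\ref{law}) has $a$-derivative $O(1/R)$ uniformly on the
real line, since $|Z|>R$. For large $R$ the septic thus has exactly one
real root, and there is at most one binary with the given parameters.

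A simple effect of $P_1Q_2\ne Q_1P_2$ appears when $J_1=J_2=0$. For
$m_k\ne0$, Eqs.~(\ref{dressed}) and (\ref{Omega}) then give exactly
\be
\Omega_k=-\frac{\alpha_k}{|\Q_k|^2}=\frac{J-(M-m_k)a}{m_k|Z|^2},\qquad
J=P_1Q_2-Q_1P_2 .
\ee
At fixed positive masses, (\ref{law}) shows that $a=O(1/R)$, so that
$\Omega_k=J/(M_kR^2)+O(R^{-3})$. An electric and a magnetic black hole,
neither of which has any angular momentum, thus rotate in the sense of the
angular momentum stored in their joint field. The rate is the one expected
for gyromagnetic ratio $2$.

Finally, we state the limits of the result. Horizons with $\Omega_k=0$ or
$\s_k=0$ were excluded from the derivation, although
(\ref{three})--(\ref{law}) remain meaningful for them and reproduce the
static case. Also, while every binary is described by these equations, we
do not claim that every real root of (\ref{law}) gives a spacetime free of
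naked singularities. As for a single KN source, the formulas cover
singular configurations too, and we have not determined the exact range of
parameters for which the exterior is regular.

\end{document}
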